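\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox,enumitem,parskip}
\usepackage[numbers]{natbib}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\worst}{worst}

\title{Selling Pairs with Item Prices: Perturbations, Cutoffs, and a Tight Bound of One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller posts a price on each of her items. Every buyer wants one particular pair of items and values it at $1$. The seller knows all of the buyers, but an adversary chooses the order in which they arrive. Giving the items away for free serves at least half as many buyers as an optimal allocation. Whether prices can guarantee a larger fraction was left open by Correa, Cristi, Fielbaum, Pollner and Weinberg, and by D\"urr, Mari and Schmidt-Kraepelin, who narrowed the best guarantee to the interval $[1/2,\,3/5]$.

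\noindent We show that the answer is exactly $1/2$. For every $\varepsilon>0$, we give a bipartite market in which every price vector admits an arrival order that achieves at most a $(1/2+\varepsilon)$ fraction of the optimum. The proof has two parts:

\noindent 1. A perturbed matching program: we obtain a small maximal matching by perturbing the objective of a matching program. Its optimality conditions assign a cutoff to each item, and these cutoffs enforce maximality on all but a sparse set of edges.

\noindent 2. An ordered removal lemma: in a high tensor power of a fixed graph, however the edges of a large matching are ordered, a constant fraction of all edge weight points forward in that order. Hence, the sparse set of edges cannot contain a large matching.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much coordination can a list of prices provide? Posting prices is among the simplest ways to sell goods, but it gives the seller no control over who shops first. This matters most when goods are complements, since one early buyer can then block several later ones. For example:

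\smallskip
\noindent\emph{Connecting Flights}: A traveler needs a seat on each of two legs. Her booking may displace two other travelers, one on each leg.

\noindent\emph{Appointments}: A procedure needs a particular specialist and a particular room, and either is useless without the other.

\noindent\emph{Circuit Switching}: A connection occupies one input port and one output port.
\smallskip

In each case, the items form the vertices of a graph and the buyers form its edges. \citet{correa} studied item pricing in such markets, including the case in which the seller has full information. With equal values, this gives the following problem, which is the subject of the work of \citet{durr}; see \cref{sec:model} for the formal model.

\begin{tcolorbox}
\noindent\textbf{The Price-Induced Matching Problem}
\begin{itemize}[nosep,leftmargin=*]
\item[---] The seller sees a graph $G$ and sets a price $p(v)$ on each vertex $v$.
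\item[---] The edges arrive one at a time, in an order chosen by an adversary.
\item[---] Edge $xy$ buys its endpoints if both are unsold and $p(x)+p(y)\le 1$.
\item[---] The number of sales is compared to the size of a maximum matching of $G$.
\end{itemize}
\end{tcolorbox}

With all prices equal to zero, the outcome is a maximal matching, which has at least half the optimal size. It is natural to expect that a fully informed seller can do better. She can inspect the bad outcomes in advance, and price out the buyers who cause them. The difficulty is that she has only one price per item, and excluding some buyers can create new bad outcomes among those who remain.

\citet{correa} showed that the best possible guarantee lies in $[1/2,2/3]$. \citet{durr} lowered the upper bound to $3/5$, and showed that $1/2+\Omega(1/n)$ is achievable with $n$ items. To our knowledge, these are the best bounds to date. In particular, it was not known whether prices can beat $1/2$ by a constant.

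\subsection{Our Contributions}

We close this gap. Informally, our main result (\cref{thm:main}) is the following.

\begin{quote}
\emph{For every $\varepsilon>0$, there is a bipartite graph on which no prices guarantee more than a $(1/2+\varepsilon)$ fraction of a maximum matching.}
\end{quote}

Thus, the optimal guarantee is $1/2$, both for equal values and for arbitrary known values (\cref{cor:tight}). The graph is easy to describe. Each side is a copy of $\{1,\dots,q\}^d$, and $x$ is adjacent to $y$ if $x_k+y_k\le q+2$ in every coordinate $k$. Each coordinate gives the adversary a separate way to waste half of the items, and we show that no price vector defends against all of them. There are two steps.

\begin{enumerate}
\item \textbf{Cutoffs from a perturbed matching program}: Maximality is a non-convex constraint on a matching. \citet{bek} faced another such constraint, respect for priorities. They left it out of the matching program, and instead changed each objective coefficient from $1$ to $1-\delta$ so that optimal solutions satisfy it automatically. In \cref{sec:market}, the adversary solves a program of a similar form. Our perturbation is quadratic, while theirs is linear and based on ranks. The optimal solution gives each item a cutoff. For a typical coordinate $k$, the items whose $k$th coordinate is within their cutoff can almost all be matched to one another, and they cover all affordable edges outside a sparse exceptional set.

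\item \textbf{An ordered removal lemma}: A sparse set of edges may still contain a perfect matching. In \cref{sec:removal}, we show that this cannot happen for the sets that arise from prices (\cref{thm:removal}). This is the only step that uses the fact that the seller is restricted to item prices.
\end{enumerate}

In \cref{sec:extensions}, we show that the bound persists when buyers may choose among any fixed number of price lists. In contrast, two price lists that must both be affordable achieve the optimum.

\subsection{Related Work}

The closest works are those of \citet{correa} and \citet{durr}, discussed above. The main result of \citet{correa} concerns random valuations, for which the optimal guarantee with bundles of size two is $1/3$. That line of work builds on the posted prices of \citet{fgl}. In our problem, there is no uncertainty about values, so the entire loss is due to the arrival order.

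The analogous question for unit-demand buyers was raised by \citet{ceff}. For $0/1$ values, \citet{eff} showed that static prices guarantee more than $0.51$ of the optimum. Our result shows that no such gain is possible once buyers want pairs.

Several of our tools have precedents. \citet{bek} also perturb the objective of a matching program. Balancing vertex loads underlies the matching skeleton of \citet{gkk}, and our optimality condition is a fractional relative of the edge degree constrained subgraphs of \citet{bs}. Product constructions in which each coordinate yields a small maximal matching appear in the hardness reduction of \citet{dlm}. Finally, \citet{dfr} showed that sparse sets in graph powers are almost contained in sparse sets that depend on few coordinates, and \citet{fr} proved a removal lemma for such graphs. \Cref{lem:expansion} follows their approach, and \cref{thm:removal} is an ordered counterpart of that removal lemma. Apart from textbook facts, the only result that we use without proof is an inequality of \citet{dmr}, which rests on the invariance principle of \citet{moo}.

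\section{Model}
\label{sec:model}

\noindent\textbf{Items, Buyers and Prices}:
A \emph{market} is a finite graph $G=(V,E)$ with at least one edge. Vertices are items, and each edge is a buyer who has value $1$ for receiving both of its endpoints. Given prices $p:V\to\mathbb{R}_{\ge0}$, an edge $xy$ is \emph{affordable} if $p(x)+p(y)\le1$. We write $G_p$ for the subgraph of affordable edges. The convention at equality does not affect our upper bound (see \cref{sec:extensions}).

\medskip
\noindent\textbf{Outcomes}:
Under any arrival order, the buyers who are served form a maximal matching of $G_p$. Conversely, any maximal matching of $G_p$ is the outcome when its edges arrive first. Let $\worst(H)$ be the minimum size of a maximal matching of a graph $H$, and let $\opt(H)$ be the maximum size of a matching.

\begin{definition}[\bf Pricing Guarantee]
The \emph{pricing guarantee} of a market $G$ is $\max_p \worst(G_p)/\opt(G)$. The \emph{optimal pricing guarantee} is the infimum of this quantity over all markets.
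\end{definition}

As an illustration, consider the path $a,b,c,d$. At zero prices, the buyer $bc$ can arrive first and block both of the others. The prices $(1/3,2/3,2/3,1/3)$ exclude this buyer and keep the other two, so the pricing guarantee of the path is $1$.

\section{A Market in Which Prices Do Not Help}
\label{sec:market}

For integers $q\ge2$ and $d\ge1$, write $[q]=\{1,\dots,q\}$ and $N=q^d$.

\begin{tcolorbox}
\begin{definition}[\bf The Product Market]
The bipartite graph $G^{q,d}$ has sides $L$ and $R$, each a copy of $[q]^d$. Items $x\in L$ and $y\in R$ are adjacent if and only if
\[
x_k+y_k\le q+2\qquad\text{for all }k\in[d].
\]
\end{definition}
\end{tcolorbox}

Pairing $x$ with $y=(q+1-x_k)_{k\in[d]}$ gives a perfect matching, so $\opt(G^{q,d})=N$.

\begin{theorem}
\label{thm:main}
For every $q\ge2$ and all sufficiently large $d$, every price vector $p$ on $G=G^{q,d}$ satisfies\[
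\worst(G_p)\le\Big(\frac12+\frac{10}{q}\Big)\opt(G).
\]
\end{theorem}

\begin{corollary}
\label{cor:tight}
The optimal pricing guarantee is $1/2$. The same holds for bipartite markets, and for buyers with arbitrary known values when the objective is the total value of the buyers who are served.
\end{corollary}

\begin{proof}
The upper bounds follow from \cref{thm:main}. The lower bound is known \citep{correa}, and we recall a short argument. Fix a maximum-value matching. Price both endpoints of each of its edges at half the value of that edge, and price all other items prohibitively. Each edge of this matching is affordable, so at least one of its endpoints is sold. The revenue is therefore at least half the optimum, and the total value is at least the revenue.
\end{proof}

To see the idea behind \cref{thm:main}, suppose that all prices are zero and fix a coordinate $k$. The items with $v_k\le q/2+1$ cover every edge and can be matched to one another, which gives a maximal matching of size about $N/2$. Under general prices, some items are in greater demand than others, so the common cutoff $q/2+1$ must be replaced by a cutoff $t(v)$ for each item. We set up notation in \cref{ssec:measure}, find the cutoffs in \cref{ssec:cutoffs}, and build the matching in \cref{ssec:matching}.

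\subsection{A Measure on the Edges}
\label{ssec:measure}

Call a permutation $s$ of $[q]$ \emph{admissible} if $a+s(a)\le q+2$ for all $a$. Let $P$ be the average of the matrices of all admissible permutations. It is doubly stochastic. It is also symmetric, since the inverse of an admissible permutation is admissible. Moreover,
\[
P(a,b)>0\quad\iff\quad a+b\le q+2 .
\]
To check this, substitute $b'=q+1-b$, so that the condition reads $b'\ge a-1$. If $b'\ge a$, the cycle $a\to b'\to b'-1\to\dots\to a$ uses only such pairs. If $b'=a-1$, so does the transposition of $a$ and $a-1$.

State $1$ is adjacent to every state, including itself, so $P$ is irreducible and aperiodic. We use two constants that depend only on $q$:
\begin{itemize}[nosep]
\item[---] $\rho<1$ is the largest absolute value of an eigenvalue of $P$ on the vectors with sum zero;
\item[---] $\sigma$ is the smallest positive entry of $P$. The first row shows that $\sigma\le1/q$.
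\end{itemize}
Let $(X,Y)\in L\times R$ be drawn from the distribution
\[
\pi(x,y)=\frac1N\prod_{k=1}^dP(x_k,y_k).
\]
The support of $\pi$ is the edge set of $G^{q,d}$, and both marginals are uniform. Given $X$, the coordinates of $Y$ are independent, and vice versa.

The following property of $\pi$ is proved in \cref{sec:removal}. The important point is that $c$ does not depend on $d$.

\begin{theorem}[\bf Ordered Removal]
\label{thm:removal}
For every $q\ge2$ and $\gamma\in(0,1]$, there is $c=c(q,\gamma)\in(0,1]$ such that the following holds for all $d$. If $(x^1,y^1),\dots,(x^m,y^m)$ is a matching of $G^{q,d}$, listed in any order, and $m\ge\gamma N$, then
\[
\pi\big(\{(x^i,y^j):i\le j\}\big)\ge c .
\]
\end{theorem}

For the rest of this section, fix $q$, and set
\begin{equation}
\label{eq:parameters}
c=c(q,1/q^2),\qquad \lambda=\frac{c}{q+1},\qquad \xi=\frac{q^2}{\lambda\sqrt{\sigma d}} .
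\end{equation}
Take $d$ large enough that $\xi\le1/q$. Let $p$ be an arbitrary price vector on $G=G^{q,d}$.

\subsection{Finding Cutoffs via a Perturbed Matching Program}
\label{ssec:cutoffs}

We describe a fractional matching by its density $h:L\times R\to\mathbb{R}_{\ge0}$ with respect to $\pi$. The \emph{loads} of the items are
\[
\ell(x)=\E[h(X,Y)\mid X=x],\qquad \ell(y)=\E[h(X,Y)\mid Y=y].
\]
The usual matching objective is $\E[h]$. We perturb the coefficient of each edge and solve
\begin{align*}
\max\quad&\E\big[h(X,Y)\cdot(1-\delta(X,Y))\big],\qquad\text{where }\ \delta(x,y)=\tfrac12\big(\ell(x)+\ell(y)+\lambda h(x,y)\big),\\
\text{subject to}\quad&h\ge0,\qquad h=0\text{ outside the edges of }G_p .
\end{align*}
The objective equals $\E[h]-\frac12\E[\ell(X)^2]-\frac12\E[\ell(Y)^2]-\frac\lambda2\E[h^2]$. This is a strictly concave quadratic, so it has a maximizer. From now on, $h$ denotes this maximizer, and $W=\E[h]$.

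\begin{lemma}
\label{lem:optimality}
Every affordable edge $xy$ satisfies
\begin{equation}
\label{eq:kkt}
h(x,y)=\frac1\lambda\max\{0,\,1-\ell(x)-\ell(y)\}.
\end{equation}
Consequently, $h\le1/\lambda$, every load is less than $1$, and $W\le1/2$.
\end{lemma}

\begin{proof}
The derivative of the objective in the variable $h(x,y)$ is
\[
\pi(x,y)\big(1-\ell(x)-\ell(y)-\lambda h(x,y)\big).
\]
At the maximizer, it is nonpositive, and it is zero if $h(x,y)>0$. This gives \eqref{eq:kkt} and $h\le1/\lambda$. Every edge with $h(x,y)>0$ has $\ell(x)+\ell(y)<1$, so every positive load is less than $1$. Finally, $\E[\ell(X)]=\E[\ell(Y)]=W$, and therefore
\[
2W^2\le\E[\ell(X)^2]+\E[\ell(Y)^2]=\E\big[h(X,Y)(\ell(X)+\ell(Y))\big]\le W.\qedhere
\]
\end{proof}

\begin{definition}[\bf Cutoffs]
The \emph{cutoff} of an item $v$ is $t(v)=\min\{q,\lfloor(q+1)\ell(v)\rfloor+1\}\in[q]$. For a coordinate $k$, let
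\[
K_k=\{v\in L\cup R:v_k\le t(v)\}.
\]
An affordable edge $xy$ is \emph{exceptional} if $t(x)+t(y)\le q$.
\end{definition}

We record two properties of the cutoffs:
\begin{gather}
q\,\ell(v)\le t(v)\le q\,\ell(v)+2\qquad\text{for every item }v,\label{eq:cutoff}\\
h(x,y)>0\quad\implies\quad t(x)+t(y)\le q+2.\label{eq:support}
\end{gather}
The first uses $\ell(v)<1$. For the second, $(q+1)(\ell(x)+\ell(y))<q+1$, so the two floors sum to at most $q$.

The next lemma says that each $K_k$ is nearly a vertex cover of $G_p$.

\begin{lemma}
\label{lem:cover}
For every $k$, each affordable edge with no endpoint in $K_k$ is exceptional. Moreover, every matching of exceptional edges has fewer than $N/q$ edges.
\end{lemma}

\begin{proof}
If the edge $xy$ has no endpoint in $K_k$, then $t(x)+t(y)+2\le x_k+y_k\le q+2$. This proves the first claim.

For the second, we first bound the measure of the exceptional edges. Both endpoints of such an edge have cutoff at most $q-1$, so both satisfy $t(v)>(q+1)\ell(v)$. Hence, $\ell(x)+\ell(y)<q/(q+1)$, and \eqref{eq:kkt} gives $h(x,y)>1/((q+1)\lambda)=1/c$. By Markov's inequality, the exceptional edges have $\pi$-measure at most $cW\le c/2$.

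Now suppose that they contain a matching with at least $N/q$ edges. At least $N/q^2$ of these edges have the same cutoff at their left endpoint. List them as $(x^1,y^1),\dots,(x^m,y^m)$ with $p(x^1)\le\dots\le p(x^m)$. For $i\le j$,
\[
p(x^i)+p(y^j)\le p(x^j)+p(y^j)\le1\qquad\text{and}\qquad t(x^i)+t(y^j)=t(x^j)+t(y^j)\le q .
\]
Thus, every pair $(x^i,y^j)$ with $i\le j$ that is an edge of $G$ is exceptional. By \cref{thm:removal}, these pairs have measure at least $c$, a contradiction.
\end{proof}

\subsection{From Cutoffs to a Small Maximal Matching}
\label{ssec:matching}

It remains to find a coordinate $k$ for which $K_k$ has about $2WN$ items and almost has a perfect matching. We use the standard fact that a bounded function is nearly uncorrelated with most of its inputs.

\begin{lemma}
\label{lem:coordinates}
Let $Z=(Z_1,\dots,Z_d)\in[q]^d$ have independent coordinates, each of which takes every value with probability $0$ or at least $\sigma$. For $\varphi:[q]^d\to[0,B]$, let $\Delta_k(\varphi)$ be the maximum of $\big|\E[\varphi(Z)\mid Z_k=b]-\E[\varphi(Z)]\big|$ over the values $b$ of positive probability. Then
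\[
\frac1d\sum_{k=1}^d\Delta_k(\varphi)\le\frac{B}{\sqrt{\sigma d}} .
\]
\end{lemma}

\begin{proof}
The functions $\E[\varphi\mid Z_k]-\E[\varphi]$ are projections of $\varphi$ onto mutually orthogonal subspaces. Therefore, $\sigma\sum_k\Delta_k(\varphi)^2\le\sum_k\Var(\E[\varphi\mid Z_k])\le B^2$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lem:matching}
There are a coordinate $k$ and a matching $M_0$ of $G_p$, with all of its endpoints in $K_k$, such that
\[
|K_k|-|M_0|\le\Big(W+\frac4q+5\xi\Big)N .
\]
\end{lemma}

\begin{proof}
For each $k$, we reweight $h$ so that it is supported inside $K_k$. For an affordable edge $xy$ with $x,y\in K_k$, define
\[
z_k(x,y)=N\pi(x,y)\cdot\frac{q\,h(x,y)}{t(x)\,t(y)\,P(x_k,y_k)},
\]
and let $z_k=0$ elsewhere. Let $\Lambda_k(v)$ be the sum of $z_k$ over the edges at $v$. We compare it to
\[
\Lambda_k^\circ(v)=\one[v\in K_k]\cdot\frac{q\,\ell(v)}{t(v)},
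\]
which is at most $1$ by \eqref{eq:cutoff}. Write $e_k=\sum_v|\Lambda_k(v)-\Lambda_k^\circ(v)|$.

\emph{Step 1: The average of $e_k$ over $k$ is at most $2\xi N$.}
Fix $x\in L$, and take all expectations in this step conditional on $X=x$. For $j\in[q]$, let $\varphi_j(y)=h(x,y)\one[t(y)=j]$. These functions take values in $[0,1/\lambda]$, do not depend on $k$, and satisfy $\sum_j\E[\varphi_j(Y)]=\ell(x)$. By \eqref{eq:support}, $\varphi_j$ vanishes unless $j$ lies in $T=\{j\in[q]:j\le q+2-t(x)\}$.

Suppose that $x\in K_k$. For $j\in T$ and $b\le j$, we have $x_k+b\le q+2$, so the event $Y_k=b$ has probability $P(x_k,b)>0$. Since $N\pi(x,y)$ is the conditional probability that $Y=y$,
\[
\Lambda_k(x)=\frac{q}{t(x)}\sum_{j\in T}\frac1j\sum_{b=1}^j\E[\varphi_j(Y)\mid Y_k=b].
\]
Removing the conditioning on $Y_k$ turns the right-hand side into $\Lambda_k^\circ(x)$. Hence,
\[
|\Lambda_k(x)-\Lambda_k^\circ(x)|\le q\sum_{j=1}^q\Delta_k(\varphi_j).
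\]
This also holds when $x\notin K_k$, since the left-hand side is then zero. By \cref{lem:coordinates}, the average of the right-hand side over $k$ is at most $q^2/(\lambda\sqrt{\sigma d})=\xi$. The same argument applies to each $y\in R$, and we sum over all $2N$ items.

\emph{Step 2: Rounding.}
Divide each $z_k(x,y)$ by $\max\{1,\Lambda_k(x),\Lambda_k(y)\}$. The result is a fractional matching. The weight lost is at most $\sum_v\max\{0,\Lambda_k(v)-1\}\le e_k$, and the original weight was $\frac12\sum_v\Lambda_k(v)\ge\frac12\sum_v\Lambda_k^\circ(v)-\frac12e_k$. The bipartite matching polytope is integral, so $G_p$ has a matching $M^{(k)}$ inside $K_k$ with at least $\frac12\sum_v\Lambda_k^\circ(v)-\frac32e_k$ edges. Setting $\psi(v)=1-\frac{q\,\ell(v)}{2t(v)}\in[0,1]$, we obtain
\begin{equation}
\label{eq:rounding}
|K_k|-|M^{(k)}|\le\sum_{v\in K_k}\psi(v)+\frac32e_k .
\end{equation}

\emph{Step 3: Averaging.}
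For $x\in L$, let $\psi_j(x)=\psi(x)\one[t(x)=j]$. With $X$ uniform on $L$,
\[
\frac1N\sum_{x\in K_k\cap L}\psi(x)=\sum_{j=1}^q\frac1q\sum_{b=1}^j\E[\psi_j(X)\mid X_k=b]\le\E\Big[\frac{t(X)\psi(X)}{q}\Big]+\sum_{j=1}^q\Delta_k(\psi_j).
\]
By \eqref{eq:cutoff}, $t(x)\psi(x)/q=t(x)/q-\ell(x)/2\le\ell(x)/2+2/q$. By \cref{lem:coordinates}, the last sum has average at most $q/\sqrt{\sigma d}\le\xi$. The left-hand side therefore has average at most $W/2+2/q+\xi$ over $k$, and the same holds on $R$. Together with Step 1, this shows that the right-hand side of \eqref{eq:rounding} has average at most $(W+4/q+5\xi)N$. We choose a $k$ for which it is at most its average, and let $M_0=M^{(k)}$.
\end{proof}

These lemmas combine to give the main theorem.

\begin{proof}[Proof of \cref{thm:main}]
Take $k$ and $M_0$ from \cref{lem:matching}, and extend $M_0$ to a maximal matching $M$ of $G_p$. At most $|K_k|-2|M_0|$ edges of $M\setminus M_0$ have an endpoint in $K_k$. By \cref{lem:cover}, fewer than $N/q$ edges of $M$ have no endpoint in $K_k$. Therefore,
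\[
|M|\le|K_k|-|M_0|+\frac Nq\le\Big(W+\frac5q+5\xi\Big)N\le\Big(\frac12+\frac{10}q\Big)N,
\]
where the last inequality uses $W\le1/2$ and $\xi\le1/q$.
\end{proof}

\section{An Ordered Removal Lemma for Product Graphs}
\label{sec:removal}

In this section, we prove \cref{thm:removal}. We fix $q$; all constants may depend on $q$, but never on the dimension. We write $\mu$ for the uniform measure and $\pi$ for the edge measure on any set of coordinates.

\subsection{Regular Sets: Preliminaries}

Every $f:[q]^d\to\mathbb{R}$ has an orthogonal decomposition $f=\sum_{S\subseteq[d]}f^{=S}$ in $L^2(\mu)$. Here, $f^{=S}$ depends only on the coordinates in $S$, and has mean zero in each of them. The \emph{degree-$s$ influence} of coordinate $k$ is
\[
\Inf_k^{\le s}(f)=\sum_{S\ni k,\ |S|\le s}\|f^{=S}\|_2^2 .
\]

\begin{definition}[\bf Regular Set]
A set $A\subseteq[q]^d$ is \emph{$\tau$-regular} if $\Inf_k^{\le1/\tau}(\one_A)<\tau$ for every $k$.
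\end{definition}

Let $\Phi$ be the standard normal distribution function, and let $Z_1,Z_2$ be standard normal variables with correlation $\rho$. Define $\Gamma(a,b)=\Pr[\Phi(Z_1)\le a,\ \Phi(Z_2)\ge1-b]$. The following theorem holds for any symmetric stochastic matrix with $\rho<1$, and in particular for $P$.

\begin{theorem}[{\citet[Theorem 3.1]{dmr}}]
\label{thm:dmr}
For every $\varepsilon>0$, there are $\theta>0$ and $s\in\mathbb{N}$ such that the following holds for all $d$. If $f,g:[q]^d\to[0,1]$ satisfy $\min\{\Inf_k^{\le s}(f),\Inf_k^{\le s}(g)\}<\theta$ for every $k$, then
\[
\E[f(X)g(Y)]\ge\Gamma(\E[f],\E[g])-\varepsilon .
\]
\end{theorem}

The function $\Gamma$ is nondecreasing, and $\Gamma(\zeta,\zeta)>0$ for $\zeta>0$ because $\rho<1$. Taking $\varepsilon=\Gamma(\zeta,\zeta)/2$ gives the form that we need. (In dimension zero, it is trivial.)

\begin{corollary}
\label{cor:dmr}
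For every $\zeta\in(0,1)$, there are $\tau_0,c_0>0$ such that, in every dimension, $\pi(A\times B)\ge c_0$ whenever $\mu(A),\mu(B)\ge\zeta$ and $A$ is $\tau_0$-regular.
\end{corollary}

For $J\subseteq[d]$ and $u\in[q]^J$, the \emph{restriction} of $A$ to $u$ is $A|_u=\{w\in[q]^{[d]\setminus J}:(u,w)\in A\}$. Since $\pi$ is a product measure, any $u,v\in[q]^J$ with $\pi(u,v)>0$ satisfy
\begin{equation}
\label{eq:lift}
\pi(A\times B)\ge(\sigma/q)^{|J|}\cdot\pi(A|_u\times B|_v).
\end{equation}
We also use a standard regularity lemma (see, e.g., \citet{jones}). A proof is included in \cref{app:regularity}.

\begin{lemma}
\label{lem:regularity}
For all $\tau,\eta>0$, there is an integer $D(\tau,\eta)\ge1$ with the following property. For any $d$ and any $A,B\subseteq[q]^d$, there is $J\subseteq[d]$ with $|J|\le D(\tau,\eta)$ such that $A|_u$ is $\tau$-regular for all but an $\eta$ fraction of the $u\in[q]^J$, and likewise for $B$.
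\end{lemma}

\subsection{Expansion Inside Regular Sets}

For $\alpha,\beta\in[0,1]$, define
\begin{equation}
\label{eq:F}
F(\alpha,\beta)=\alpha\beta-\rho^2(1-\alpha)(1-\beta)=(1-\rho^2)\alpha\beta+\rho^2(\alpha+\beta-1).
\end{equation}
Note that $F\le1$, and that both partial derivatives of $F$ lie in $[0,1]$.

Suppose that two sets of measures $a$ and $b$ have no edge between them. Every tensor power of $P$ has norm at most $\rho$ on functions with mean zero, so $ab\le\rho\sqrt{a(1-a)b(1-b)}$. It follows that $F(a,b)\le0$. We now show that this bound holds approximately when sizes are measured \emph{relative to} regular sets, even if a few edges are allowed.

\begin{lemma}
\label{lem:expansion}
For every $\eta\in(0,1)$, there are $\tau,c_1>0$ such that the following holds in every dimension. Let $A$ and $B$ be $\tau$-regular, with $\mu(A),\mu(B)\ge\eta$. If $A'\subseteq A$ and $B'\subseteq B$ satisfy $\pi(A'\times B')<c_1$, then
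\[
F\Big(\frac{|A'|}{|A|},\frac{|B'|}{|B|}\Big)\le6\eta .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\eta^2$, and take $\tau_0,c_0$ from \cref{cor:dmr}. Set
\[
D=D(\tau_0,\zeta),\qquad\tau=\zeta^2/D,\qquad c_1=(\sigma/q)^Dc_0 .
\]
Apply \cref{lem:regularity} to $A'$ and $B'$, with parameters $\tau_0$ and $\zeta$, to obtain $J$. Let $U$ be the set of $u\in[q]^J$ for which $A'|_u$ is $\tau_0$-regular and has measure at least $\zeta$. Define $U'$ in the same way from $B'$.

There is no edge between $U$ and $U'$. Otherwise, \cref{cor:dmr} and \eqref{eq:lift} would give $\pi(A'\times B')\ge c_1$. Hence, $F(\mu(U),\mu(U'))\le0$.

Next, we bound $|A'|/|A|$ in terms of $\mu(U)$. The points $x\in A'$ with $x_J\notin U$ have measure at most $2\zeta$: at most $\zeta$ comes from irregular restrictions, and at most $\zeta$ from small ones. To count the remaining points, we use the regularity of $A$. Since $|J|\le D\le1/\tau$,
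\[
\E_u\big[(\mu(A|_u)-\mu(A))^2\big]=\sum_{\emptyset\ne S\subseteq J}\|\one_A^{=S}\|_2^2\le\sum_{k\in J}\Inf_k^{\le1/\tau}(\one_A)\le D\tau=\zeta^2 .
\]
Thus, the points $x\in A$ with $x_J\in U$ have measure at most $\mu(A)\mu(U)+\zeta$. Adding the two bounds and dividing by $\mu(A)\ge\eta$ gives $|A'|/|A|\le\mu(U)+3\eta$. In the same way, $|B'|/|B|\le\mu(U')+3\eta$. The lemma follows, since the partial derivatives of $F$ lie in $[0,1]$.
\end{proof}

\subsection{Comparing Local Ranks}

To prove \cref{thm:removal}, we split both sides of the matching into regular pieces, and consider the rank of each matching edge within each of its two pieces. If there are few forward edges, \cref{lem:expansion} forces a typical matching edge to come earlier in its left piece than in its right piece. This is impossible, since both ranks are uniformly distributed.

\begin{proof}[Proof of \cref{thm:removal}]
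Let $\eta=\gamma(1-\rho^2)/400$, and take $\tau,c_1$ from \cref{lem:expansion}; we may assume that $c_1\le1$. Set $c=(\sigma/q)^{D(\tau,\eta)}c_1$. Suppose for contradiction that the pairs $(x^i,y^j)$ with $i\le j$ have measure less than $c$.

Let $A=\{x^1,\dots,x^m\}$ and $B=\{y^1,\dots,y^m\}$. Apply \cref{lem:regularity} with parameters $\tau$ and $\eta$ to obtain $J$. For $i\in[m]$, write $u^i=x^i_J$ and $v^i=y^i_J$, and define the local ranks
\[
\alpha_i=\frac{|\{j\le i:u^j=u^i\}|}{|\{j:u^j=u^i\}|},\qquad
\beta_i=\frac{|\{j\ge i:v^j=v^i\}|}{|\{j:v^j=v^i\}|}.
\]
We bound the average of $F(\alpha_i,\beta_i)$ from both sides.

For the upper bound, call $i$ \emph{good} if $A|_{u^i}$ and $B|_{v^i}$ are both $\tau$-regular and both have measure at least $\eta$. The $x^i$ are distinct, and so are the $y^i$, so each of these four conditions fails for at most $\eta N$ indices. Thus, all but a $4\eta/\gamma$ fraction of the indices are good.

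Fix a good $i$, and let $A_i=\{x^1,\dots,x^i\}$ and $B_i=\{y^i,\dots,y^m\}$. By assumption, $\pi(A_i\times B_i)<c$. Since $x^iy^i$ is an edge, we have $\pi(u^i,v^i)>0$, and \eqref{eq:lift} gives $\pi(A_i|_{u^i}\times B_i|_{v^i})<c_1$. These two restrictions have relative sizes $\alpha_i$ in $A|_{u^i}$ and $\beta_i$ in $B|_{v^i}$. By \cref{lem:expansion}, $F(\alpha_i,\beta_i)\le6\eta$. Using $F\le1$ for the other indices,
\begin{equation}
\label{eq:upper}
\frac1m\sum_{i=1}^mF(\alpha_i,\beta_i)\le6\eta+\frac{4\eta}\gamma\le\frac{1-\rho^2}{40}.
\end{equation}

For the lower bound, consider the indices that share a given value of $u^i$, and suppose that there are $s$ of them. Their ranks $\alpha_i$ are exactly $1/s,2/s,\dots,s/s$. Hence, the average of $\alpha_i$ over $[m]$ is at least $1/2$, and at most a quarter of the indices have $\alpha_i\le1/4$. The same two statements hold for $\beta_i$. It follows that $\alpha_i+\beta_i-1$ has nonnegative average, and that $\alpha_i\beta_i\ge1/16$ for at least half of the indices. By \eqref{eq:F},
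\[
\frac1m\sum_{i=1}^mF(\alpha_i,\beta_i)\ge\frac{1-\rho^2}{32},
\]
which contradicts \eqref{eq:upper}.
\end{proof}

\section{Beyond a Single Price List}
\label{sec:extensions}

The proof of \cref{thm:main} used the prices only to sort a matching in \cref{lem:cover}. It therefore applies to a wider class of rules for admitting buyers.

\begin{definition}[\bf Sortable Subgraph]
A subgraph $H$ of a bipartite graph $G$ is \emph{$r$-sortable} if every matching of $H$ can be split into at most $r$ lists with the following property: in each list $(x^1,y^1),\dots,(x^m,y^m)$, every edge $x^iy^j$ of $G$ with $i\le j$ belongs to $H$.
\end{definition}

The graph $G_p$ is $1$-sortable, and it remains so if buyers purchase only when $p(x)+p(y)<1$. If the seller posts $r$ price lists and each buyer may use any one of them, then the affordable edges form an $r$-sortable subgraph. To see this, assign each edge of a matching to a price list under which it is affordable, and sort each group by its own prices.

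\begin{proposition}
For all $q\ge2$ and $r\ge1$, and all sufficiently large $d$, every $r$-sortable subgraph $H$ of $G^{q,d}$ satisfies $\worst(H)\le(1/2+10/q)\opt(G^{q,d})$.
\end{proposition}

\begin{proof}
Repeat the proof of \cref{thm:main} with $H$ in place of $G_p$, and with $c=c(q,1/(rq^2))$ in \eqref{eq:parameters}. In \cref{lem:cover}, split the matching with a common left cutoff into at most $r$ lists, and apply \cref{thm:removal} to the longest list.
\end{proof}

The conclusion is very different if a buyer must be able to afford her pair under \emph{all} of the price lists, as when she pays in two separate currencies.

\begin{proposition}
Every market has price vectors $p$ and $p'$ such that the edges affordable under both form a maximum matching.
\end{proposition}

\begin{proof}
Let $a_1b_1,\dots,a_mb_m$ be a maximum matching. Set $p(a_i)=p'(b_i)=\frac12+\frac i{2m}$ and $p(b_i)=p'(a_i)=\frac12-\frac i{2m}$, and give every other item price $2$. On the matched items, $p'=1-p$. An edge $xy$ is thus affordable under both lists exactly when $p(x)+p(y)=1$, that is, when $\{x,y\}=\{a_i,b_i\}$ for some $i$.
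\end{proof}

\section{Conclusion}

We considered a fully informed seller who posts item prices to buyers who each want a pair of items. We showed that the best fraction of the optimum that she can guarantee is exactly $1/2$. With equal values, she already attains this guarantee by charging nothing. The adversary's strategy comes from a perturbed matching program, and an ordered removal lemma shows that prices cannot isolate a large, sparse set of buyers in order to evade it.

Our markets are very large, since the proof uses a regularity lemma, and we have not determined the rate at which the guarantee tends to $1/2$ with the number of items. Our adversary also sees the prices before choosing the order. It would be interesting to know whether secret random prices can do better, and to find the exact guarantee for bundles of three or more items.

\appendix
\section{The Regularity Lemma}
\label{app:regularity}

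\begin{proof}[Proof of \cref{lem:regularity}]
For a set $A$ with indicator $f$, let $\Psi(A)=\sum_S2^{-|S|}\|f^{=S}\|_2^2\in[0,1]$. Suppose that we fix coordinate $k$ to a uniformly random value. For $S\not\ni k$, the $S$-component of the restricted function is the restriction of $f^{=S}+f^{=S\cup\{k\}}$. Its expected squared norm is $\|f^{=S}\|_2^2+\|f^{=S\cup\{k\}}\|_2^2$. The expected increase in $\Psi$ is therefore
\[
\sum_{S\ni k}2^{-|S|}\|f^{=S}\|_2^2\ge2^{-1/\tau}\Inf_k^{\le1/\tau}(f).
\]
In particular, fixing further coordinates at random never decreases the expectation of $\Psi$.

Start with $J=\emptyset$, and consider the potential $\E_{u\in[q]^J}[\Psi(A|_u)+\Psi(B|_u)]\in[0,2]$. Suppose that more than an $\eta$ fraction of the restrictions of $A$, or of $B$, are not $\tau$-regular. For each such restriction, choose a coordinate that witnesses this, and add all of the chosen coordinates to $J$. This adds at most $q^{|J|}$ coordinates. Within each irregular restriction, we may fix its witness first and the other new coordinates afterwards, so the potential increases by at least $\eta\tau2^{-1/\tau}$. The process thus stops after at most $2^{1+1/\tau}/(\eta\tau)$ rounds, and the final size of $J$ is bounded in terms of $q$, $\tau$ and $\eta$ alone.
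\end{proof}

\end{document}
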